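# The Charged Higgs Boson Mass and the Singlet Sector of Supersymmetry

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We derive a Higgs-boson mass sum rule for supersymmetric models with two doublets and any number of singlets with homogeneous self-interactions. It is exact at the tree level, allows arbitrary CP phases and includes the leading radiative corrections to the doublet quartic couplings. In the next-to-minimal model, the coupling $\lambda$ that appears to lower the charged Higgs-boson mass cancels, leaving an optimal bound of the same form as in the minimal model. For moderate and large $\tan\beta$ and stated ranges of the couplings, the charged scalar then cannot be the lightest undiscovered Higgs boson, whatever its mass. Within this class, the opposite ordering requires a singlet tadpole or the $F$-term of a second singlet. It is realized for every $M_{H^+}\ge M_W$ in the minimal nonminimal model, with a Standard-Model-like scalar at 125 GeV and in the global minimum of the Higgs potential.

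---

Low-energy supersymmetry (SUSY) requires two Higgs doublets and hence a charged Higgs boson $H^+$. Since SUSY also restricts the quartic couplings, the position of $H^+$ in the Higgs spectrum carries information about the superpotential. In the Minimal Supersymmetric Standard Model (MSSM), $H^+$ is heavier than the CP-odd scalar at the tree level. If the $\mu$-term is replaced by a singlet coupling $\lambda \widehat S\widehat H_1\widehat H_2$, one has instead [1]

$$
M_{H^+}^2=M_a^2+M_W^2-\lambda^2v^2 ,\tag{1}
$$

where $v=174$ GeV and $M_a^2$ is the doublet entry of the CP-odd mass matrix. This relation holds both in the Next-to-Minimal Supersymmetric Standard Model (NMSSM), which has a cubic singlet coupling $\kappa$, and in the Minimal Nonminimal Supersymmetric Standard Model (MNSSM) [2], which has a singlet tadpole in its place. It suggests that $H^+$ can be the lightest Higgs boson in either model.

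Panagiotakopoulos and Pilaftsis [3] found numerically that the two models behave differently. With the LEP2 limits, perturbative couplings and $|\mu|\gtrsim100$ GeV, the NMSSM required $M_{H^+}\gtrsim110$ GeV, whereas the MNSSM allowed much smaller masses. They noted that the models are hard to tell apart once $H^+$ is heavier than the Standard-Model-like (SM-like) Higgs boson, and they asked which other SUSY structures give an inverted hierarchy. The light charged scalar of the NMSSM has also been studied in scans [4,5], and there are analytic results that depend on the singlet parameters or expand in a heavy doublet [6]. The alignment limit was analysed in [7]. We know of no earlier relation that removes the last term of (1) from the bound on $M_{H^+}$.

In this note we derive such a relation. Write $s=\sin2\beta$ and $c=-\cos2\beta$, with $\tan\beta>1$. In the CP-conserving NMSSM at the tree level, we show that the lightest CP-even and CP-odd masses obey

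$$
M_{H_1}^2+3c^2M_{A_1}^2\ \le\ (1+3c^2)\,(M_{H^+}^2-M_W^2)+M_Z^2s^2 ,\tag{2}
$$

provided only that $3M_{H_1}^2+M_{A_1}^2>\lambda^2v^2M_a^2s^2/\mu^2$. Neither $\lambda$, $\kappa$ nor any soft parameter appears in (2). It is a special case of a sum rule that covers CP violation, higher singlet self-couplings and any number of singlets. The sum rule also separates the NMSSM from the MNSSM at arbitrary $M_{H^+}$. This matters because the low masses considered in [3] are now strongly constrained by top-quark decays [8].¹

We consider singlets $S_a$ with the superpotential $-\lambda_aS_aN+f(S)$, where $N=H_1^0H_2^0-H_1^-H_2^+$ and repeated indices are summed. With $x_i=H_i^\dagger H_i$ and $Y=|H_1^\dagger H_2|^2$, the Higgs potential is

$$
\begin{aligned}
V={}&m_1^2x_1+m_2^2x_2+m^2_{ab}S_a^*S_b+|\lambda_aS_a|^2(x_1+x_2)+\sum_a|\partial_af-\lambda_aN|^2\\
&+\big[g(S)-T_aS_aN-\tau_aS_a+{\rm h.c.}\big]+\tfrac12g_w^2Y+\epsilon_4|N|^2+Q(x_1,x_2),\\
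Q={}&\frac{M_Z^2}{4v^2}(x_1-x_2)^2+\epsilon_1x_1^2+\epsilon_2x_2^2+\epsilon_3x_1x_2 .
\end{aligned}\tag{3}
$$

The polynomial $f$ and the soft term $g$ are homogeneous of the same degree $n\ge2$, and may vanish. All couplings may be complex, subject to $V$ being real. The NMSSM has one singlet, $n=3$ and $\tau=0$. The MNSSM has one singlet, $f=g=0$ and $\tau\ne0$.

The $\epsilon_i$ are arbitrary real corrections to the doublet quartic couplings. They accommodate the leading logarithms, the largest being the top/stop contribution to $\epsilon_2$. We define

$$
\Delta_1=(\epsilon_1+\epsilon_2-\epsilon_3)v^2,\qquad \Delta_2=\epsilon_4v^2 .
$$

All statements below refer to the potential (3). Other loop effects, such as singlet-dependent terms and stop thresholds proportional to $\mu A_t$, are not included.

Take any neutral stationary point with $\langle H_1^0\rangle=v_1=v\cos\beta$, $\langle H_2^0\rangle=v_2=v\sin\beta$ and $\langle S_a\rangle=u_a$. A doublet phase can be absorbed in $\lambda_a$ and $T_a$, so real $v_i$ entail no loss of generality. We set

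$$
\lambda^2=\sum_a|\lambda_a|^2,\qquad \ell=\lambda v,\qquad v_S^2=\sum_a|u_a|^2,\qquad \mu=|\lambda_au_a|>0 .
$$

The singlet $F$-terms $F_a=\partial_af(u)$ define $\sigma\ge0$, two angles and a mass parameter $b$:

$$
\sum_a|F_a|^2=\sigma^2v_S^2,\qquad \lambda_aF_a^*=\lambda\sigma v_S\cos\vartheta\,e^{-i\varphi},\qquad b=T_au_a+\lambda_aF_a^* .\tag{4}
$$

Thus $\vartheta\in[0,\pi/2]$ is the angle between the vectors $\lambda_a$ and $F_a$. For one singlet $\vartheta=0$, and $\varphi$ is the tree-level CP phase. In the NMSSM, $\sigma=|\kappa|v_S$.

We first hold the singlets fixed and use gauge-invariant bilinears, as in [9]. The function $V-\frac12g_w^2Y$ is a quadratic polynomial in $x_1,x_2,N,N^*$. Its linear part about the vacuum is $\alpha_1\delta x_1+\alpha_2\delta x_2-2{\rm Re}(b_0\,\delta N)$, where $b_0=b-(\lambda^2+\epsilon_4)v_1v_2$ and $\delta$ denotes the deviation from the vacuum value. Stationarity requires $b$ to be real, $\alpha_1v_1=b_0v_2$ and $\alpha_2v_2=b_0v_1$. Therefore, exactly,

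$$
V-V_0=\frac{k}{v^2}\,\big|v_2H_1-v_1\tilde H_2\big|^2+\tfrac12g_w^2Y+(\lambda^2+\epsilon_4)|\delta N|^2+Q(\delta x_1,\delta x_2),\tag{5}
$$

with $k=b_0v^2/(v_1v_2)$ and $\tilde H_2=(H_2^{0*},-H_2^{+*})$. Only the first two terms contribute to the charged mass. Hence

$$
k=M_{H^+}^2-M_W^2,\qquad M_a^2\equiv\frac{bv^2}{v_1v_2}=k+\ell^2+\Delta_2 ,\tag{6}
$$

which reproduces (1). Omitting the Goldstone boson, we parametrize the neutral fields as

$$
\sqrt2\,\delta H_1^0=h\cos\beta+(H+iA)\sin\beta,\qquad \sqrt2\,\delta H_2^0=h\sin\beta-(H-iA)\cos\beta .
$$

The direction $h$ carries the whole SM coupling to $W$ and $Z$ pairs. To first order,

$$
\delta N=\frac{v}{\sqrt2}(sh+cH+iA),\qquad \delta x_{1,2}=\frac{v}{\sqrt2}\big[(1\mp c)h\pm sH\big].
$$

Among the singlet directions we need only the overall rescaling $S_a=u_ae^{\zeta}$, with $\zeta=\zeta_1+i\zeta_2=(S_R+iS_I)/(\sqrt2v_S)$. At a stationary point this nonlinear parametrization gives the same Hessian as a linear one, and $S_R,S_I$ are canonically normalized. With the doublets fixed, the potential is a constant plus

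$$
U=Ce^{2\zeta_1}+\sigma^2v_S^2e^{(2n-2)\zeta_1}
+2{\rm Re}\Big[g(u)e^{n\zeta}-(v_1v_2T_a+\tau_a)u_ae^{\zeta}-v_1v_2\lambda_aF_a^*e^{(n-1)\zeta^*}\Big],
$$

where $C$ contains the Hermitian mass terms. Apply the operator $n(\partial_1^2-2\partial_1)+(n-2)\partial_2^2$, with $\partial_i=\partial/\partial\zeta_i$. The five exponentials, in the order written, are eigenfunctions with eigenvalues

$$
0,\qquad 4n(n-1)(n-2),\qquad 0,\qquad -2(n-1),\qquad -2(n-1).
$$

The unknown $C$ and $g(u)$ thus drop out. Using $\partial_1U=0$, $\partial_1^2U=2v_S^2\mathcal M^2_{RR}$ and $\partial_2^2U=2v_S^2\mathcal M^2_{II}$ at the vacuum, we obtain

$$
n\,\mathcal M^2_{RR}+(n-2)\,\mathcal M^2_{II}=2(n-1)\,(z^2+m_0^2),\tag{7}
$$

where

$$
z=\sqrt{n(n-2)}\,\sigma,\qquad m_0^2=\frac{M_a^2v^2s^2}{4v_S^2}+\frac{{\rm Re}(\tau_au_a)}{v_S^2}.\tag{8}
$$

Since $\mu\le\lambda v_S$, the first term of $m_0^2$ is at most $\ell^2M_a^2s^2/(4\mu^2)$ for $M_a^2\ge0$, with equality for one singlet. For the NMSSM, Eq. (7) is the exact form of a known approximate relation between the singlet scalar and singlino masses [10]. What we add is its combination with the singlet–doublet mixing.

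That mixing comes from the terms $\mu^2e^{2\zeta_1}(x_1+x_2)$ and $-2{\rm Re}\big[N(T_au_ae^\zeta+\lambda_aF_a^*e^{(n-1)\zeta^*})\big]$. For a vector $\xi=(h,H,A,S_R,S_I)$, the neutral mass matrix is therefore given by

$$
\begin{aligned}
\xi^T\mathcal M^2\xi={}&k(H^2+A^2)+(\ell^2+\Delta_2)\,|sh+cH+iA|^2+2Q(\delta x_1,\delta x_2)+\frac{4v\mu^2}{v_S}\,hS_R\\
&-2{\rm Re}\Big\{(sh+cH+iA)\Big[\frac{vb}{v_S}(S_R+iS_I)+\ell\sigma\cos\vartheta\,e^{-i\varphi}\big((n-2)S_R-inS_I\big)\Big]\Big\}\\
&+\mathcal M^2_{RR}S_R^2+2\mathcal M^2_{RI}S_RS_I+\mathcal M^2_{II}S_I^2 .
\end{aligned}\tag{9}
$$

For $h=0$ one has $2Q=(M_Z^2+\Delta_1)s^2H^2$. For the CP-conserving NMSSM, Eqs. (7) and (9) agree with the tree-level mass matrices in [6,7].

We can now derive the sum rule. Let $p=\sqrt n$ and $q=\sqrt{n-2}$, let $t$ be any real number, and define

$$
\xi_1=(0,\ q\cos\varphi,\ cq\sin\varphi,\ pt,\ 0),\qquad
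\xi_2=(0,\ -p\sin\varphi,\ cp\cos\varphi,\ 0,\ qt).\tag{10}
$$

On these vectors $cH+iA$ equals $cqe^{i\varphi}$ and $icpe^{i\varphi}$, respectively. Their squared $H$ components add up to $W_H$, and their squared doublet components to $W$, where

$$
W_H=n-1-\cos2\varphi,\qquad W=W_H+c^2(n-1+\cos2\varphi).
$$

We insert each vector in (9) and add the results. The terms proportional to $b$ cancel between $\xi_1$ and $\xi_2$. Those proportional to $\sigma$ give $-4(n-1)c\ell zt\cos\vartheta$. The entry $\mathcal M^2_{RI}$ does not contribute, and the diagonal singlet entries occur in precisely the combination (7).

Let $e_i$ be the normalized neutral mass eigenvectors, with masses $M_i$, and put $w_i=(e_i\cdot\xi_1)^2+(e_i\cdot\xi_2)^2\ge0$. Then $\sum_iw_i=W+2(n-1)t^2$, and

$$
\begin{aligned}
\sum_iw_iM_i^2={}&W\,(M_{H^+}^2-M_W^2)+W_H\,(M_Z^2+\Delta_1)s^2\\
&+2(n-1)\Big[c^2(\ell^2+\Delta_2)-2c\ell zt\cos\vartheta+(z^2+m_0^2)t^2\Big].
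\end{aligned}\tag{11}
$$

Any further correction $\delta\mathcal M^2$ to the neutral mass matrix would add $\sum_j\xi_j^T\delta\mathcal M^2\xi_j$ to the right-hand side.

For $z>0$ we choose $t=c\ell\cos\vartheta/z$. The right-hand side becomes $WK+2(n-1)t^2m_0^2$, where

$$
K=M_{H^+}^2-M_W^2+\omega\,(M_Z^2+\Delta_1)s^2+\omega'\,(\ell^2\sin^2\vartheta+\Delta_2),\tag{12}
$$

with $\omega=W_H/W$ and $\omega'=2(n-1)c^2/W$. A weighted mean of the $M_i^2$ is thus equal to a weighted mean of $K$ and $m_0^2$. For $z=0$, which includes $n=2$, Eq. (7) says directly that a weighted mean of the $M_i^2$ equals $m_0^2$. In every case the lightest neutral mass satisfies

$$
\boxed{\ M_1^2\ \le\ \max\,(K,\ m_0^2)\ }\tag{13}
$$

For one singlet $\sin\vartheta=0$, so $K$ does not depend on $\lambda$. For all $n\ge3$ and all phases, $\omega\le3/(3+c^2)$. In the CP-conserving NMSSM, $\omega=1/(1+3c^2)$. Neither perturbativity nor global stability of the vacuum has been assumed.

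In the CP-conserving NMSSM, $\xi_1$ is CP-even and $\xi_2$ is CP-odd. For $z>0$, Eq. (11) then gives

$$
(1+3t^2)M_{H_1}^2+(3c^2+t^2)M_{A_1}^2\le(1+3c^2)K+4t^2m_0^2 .
$$

If $3M_{H_1}^2+M_{A_1}^2>4m_0^2$, then $z>0$ by (7), and the terms in $t^2$ may be dropped:

$$
M_{H_1}^2+3c^2M_{A_1}^2\le(1+3c^2)(M_{H^+}^2-M_W^2)+(M_Z^2+\Delta_1)s^2+4c^2\Delta_2 .\tag{14}
$$

This proves (2). The proviso is restrictive when $\mu$ is small, which is where lighter charged scalars were found in [3,4].

The bound (14) is optimal, also at nonzero $\lambda$. Keep only $\epsilon_2$ among the $\epsilon_i$, so that

$$
2Q=M_Z^2(sH-ch)^2+\Delta_1\big[(1+c)h-sH\big]^2 .\tag{15}
$$

Take $f=\kappa S^3/3$ and $g=\kappa A_\kappa S^3/3$, with $\kappa>0$ and $A_\kappa=-3\sigma$. Let $\mu\to\infty$ at fixed $\lambda$, $\kappa$, $\tan\beta$, $\Delta_1$ and $M_{H^+}$. Then $\mathcal M^2_{RR}\simeq\sigma^2$ and $\mathcal M^2_{II}\simeq9\sigma^2$. Eliminating the singlets from (9) leaves

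$$
k(H^2+A^2)+2Q+\ell^2\eta\big[(2s-\eta)h^2+2c\,hH\big],\qquad \eta=2\lambda/\kappa .
$$

The $hH$ entry vanishes for $\ell^2\eta=s\,[M_Z^2+\Delta_1(1+c)/c]$. The squared masses of $A$ and $H$ are then $k$ and $k+(M_Z^2+\Delta_1)s^2$, so (14) becomes an equality whenever $H$ is lighter than $h$. For example, $\tan\beta=10$, $\Delta_1=(50\ {\rm GeV})^2$, $\lambda\approx0.27$ and $\kappa\approx0.44$ put $h$ at 125 GeV. The bound is then saturated in this limit for $M_W<M_{H^+}<147$ GeV.

A light singlet-like state can satisfy (14) by itself. This possibility disappears, however, for large $\mu$ at fixed $\lambda$, $\tan\beta$, $\epsilon_i$ and $M_{H^+}$, whatever $\kappa$ and $A_\kappa$ are. To see this, put $B=b/\mu=M_a^2s/(2\mu)$ and $\Lambda=B+\kappa v_S$. Equation (9) gives

$$
d\equiv(\mathcal M^2_{hR},\mathcal M^2_{HR})=\ell\,(2\mu-\Lambda s,\ -\Lambda c),\qquad \mathcal M^2_{AI}=\ell\,(B-3\kappa v_S),
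$$

so that $|d|\ge2\ell\mu c$. Let $\bar M^2$ be the trace of the CP-even doublet block, which is independent of $\mu$. At a local minimum $|d|^2\le\bar M^2\mathcal M^2_{RR}$, so $\mathcal M^2_{RR}$ grows at least as $\mu^2$. By (7), so does $\sigma^2$. Since $(\mathcal M^2_{AI})^2\le M_a^2\mathcal M^2_{II}$, so does $\mathcal M^2_{II}$. The two lightest CP-even states have masses below $\bar M$, and their singlet amplitudes are at most $|d|/(\mathcal M^2_{RR}-\bar M^2)=O(1/\mu)$. The same argument applies to the lightest CP-odd state. In this regime (14) constrains doublet-like states.

To turn (13) into numbers, we use $M_W=80.4$ GeV and $M_Z=91.2$ GeV, and assume

$$
\lambda\le0.7,\qquad \mu\ge100\ {\rm GeV},\qquad \Delta_1\le(65\ {\rm GeV})^2,\qquad \Delta_2=0 .\tag{16}
$$

The third condition allows a top/stop correction to $\mathcal M^2_{hh}$ as large as $(130\sin^2\beta\ {\rm GeV})^2$. From (6) and (8), models without a tadpole have

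$$
m_0^2\le0.371\,s^2\big(M_{H^+}^2+8372\ {\rm GeV}^2\big),\tag{17}
$$

which is below $0.86\,s^2M_{H^+}^2$ for $M_{H^+}\ge M_W$.

Table 1 shows the resulting limits for one singlet when all neutral Higgs bosons are heavier than 95 GeV. For the listed $\tan\beta$ and $M_{H^+}\le124$ GeV, Eq. (17) gives $m_0<76$ GeV, so (13) requires $K\ge(95\ {\rm GeV})^2$. The last row is close to the limits of 110–120 GeV obtained in scans with different inputs [3,5].

| $\tan\beta$ | 2 | 3 | 5 | 10 |
|---|---|---|---|---|
| Diagonal entries $\mathcal M^2_{HH}$, $\mathcal M^2_{AA}$ alone | 46 | 38 | 31 | 27 |
| Eq. (13), any $n$ and any CP phase | 91 | 108 | 118 | 122 |
| Eq. (13), CP-conserving NMSSM | 107 | 118 | 122 | 123 |

*Table 1: Lower limits on $M_{H^+}$ in GeV, rounded down, for one singlet without a tadpole, assuming (16) and $M_1\ge95$ GeV.*

We next consider the ordering of the masses for $M_{H^+}\ge M_W$, still with one singlet and no tadpole. By (17), $m_0<M_{H^+}$. Moreover, (16) gives $K<M_{H^+}^2$ as soon as $\omega s^2\le0.515$. The upper bounds on $\omega s^2$ given by the values of $\omega$ above decrease with $\tan\beta$, and evaluating them gives our first conclusion:

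*Under (16), $H^+$ is not the lightest Higgs boson for $\tan\beta\ge1.6$ in the CP-conserving NMSSM, nor for $\tan\beta\ge2.2$ with any $n\ge2$ and any CP phase.*

For $M_{H^+}>m_h=125$ GeV this statement is trivial, but the sum rule says more. Suppose that every neutral state other than the observed one is at least as heavy as $H^+$. Let $g_i$ be the SM-normalized coupling of the $i$th state to $W$ and $Z$ pairs, which is its component along $h$, and let $g_h$ refer to the observed state. The vectors (10) and the singlet directions are orthogonal to $h$. The observed state therefore carries at most a fraction $1-g_h^2$ of the total weight, and

$$
\max(K,m_0^2)\ \ge\ M_{H^+}^2-(1-g_h^2)(M_{H^+}^2-m_h^2).
$$

The familiar sum rule $\sum_ig_i^2M_i^2=\mathcal M^2_{hh}$, used in [3], gives $(1-g_h^2)(M_{H^+}^2-m_h^2)\le\mathcal M^2_{hh}-m_h^2$. Hence

$$
M_{H^+}^2-\max(K,m_0^2)\ \le\ \mathcal M^2_{hh}-m_h^2 .\tag{18}
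$$

Take $\mathcal M^2_{hh}\le(142\ {\rm GeV})^2$, the maximum estimated in [3] for TeV-scale stops. The right-hand side of (18) is then at most 4539 GeV². On the other hand, $M_{H^+}^2-K$ exceeds 4900 GeV² for $\tan\beta\ge3$ in the CP-conserving NMSSM, and exceeds 5000 GeV² for $\tan\beta\ge5$ in general. In both cases $M_{H^+}^2-m_0^2>10^4$ GeV² by (17). This contradicts (18), and our second conclusion follows:

*Under (16) and $\mathcal M^2_{hh}\le(142\ {\rm GeV})^2$, for any $M_{H^+}\ge M_W$, there is a neutral Higgs boson other than the observed one that is lighter than $H^+$. This holds for $\tan\beta\ge3$ in the CP-conserving NMSSM, and for $\tan\beta\ge5$ with any $n\ge2$ and any CP phase.*

No assumption about alignment is needed for either conclusion.

The MNSSM escapes these conclusions through the second term of $m_0^2$. For real parameters this term is $\lambda\tau/\mu$, the heavy singlet mass squared of [2,3]. We now show that the ordering can be reversed at every $M_{H^+}\ge M_W$. Take real parameters, write $T=\lambda A_\lambda$ and keep only $\epsilon_2>0$. Then $A_\lambda=M_a^2s/(2\mu)$, and the soft singlet mass $m_S$ can be varied freely by adjusting $\tau$.

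For arbitrary field values, including charged ones, $V-V_0$ equals the right-hand side of (5) plus

$$
\big[m_S^2+\lambda^2(x_1+x_2)\big]|\delta S|^2+2\lambda\mu\,(\delta x_1+\delta x_2)\,{\rm Re}\,\delta S-2\lambda A_\lambda{\rm Re}(\delta S\,\delta N).
$$

The Cauchy–Schwarz inequality gives $(\delta x_1+\delta x_2)^2\le4v^2(M_Z^{-2}+\Delta_1^{-1})\,Q(\delta x_1,\delta x_2)$. Completing the squares in $\delta x_1+\delta x_2$ and in $\delta N$, we find that $V\ge V_0$ everywhere if

$$
M_{H^+}\ge M_W,\qquad m_S^2\ge A_\lambda^2+4\ell^2\mu^2\big(M_Z^{-2}+\Delta_1^{-1}\big).\tag{19}
$$

The electroweak vacuum is then a global minimum of (3).

For $m_S\to\infty$ the singlet decouples, and the light spectrum follows from the doublet terms of (9), up to corrections of order $1/m_S^2$. Using (15), the direction $h$ is a mass eigenstate with mass $m_h$ if

$$
\ell^2=\frac{m_h^2+cM_Z^2}{1+c},\qquad \Delta_1=\frac{c\,(m_h^2-M_Z^2)}{(1+c)^2}.\tag{20}
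$$

The first relation is the alignment condition of [7]. For $\tan\beta\ge1.6$ these values give $\lambda<0.67$ and $\Delta_1<(43\ {\rm GeV})^2$, inside the range (16). The other two neutral masses are

$$
M_H^2-M_{H^+}^2=\frac{M_Z^2+c\,m_h^2}{1+c}-M_W^2,\qquad
M_A^2-M_{H^+}^2=\frac{m_h^2+c\,M_Z^2}{1+c}-M_W^2 .\tag{21}
$$

Both differences are at least $M_Z^2-M_W^2>0$. In the aligned MNSSM with a heavy singlet, $H^+$ is therefore the lightest undiscovered Higgs boson for every $M_{H^+}\ge M_W$. It is the lightest of all for $M_{H^+}<m_h$. For instance, $\tan\beta=2$ and $M_{H^+}=M_W$ give $M_H\approx105$ GeV and $M_A\approx114$ GeV. For $\mu=200$ GeV, condition (19) then asks only for $m_S\gtrsim1.2$ TeV.

Equation (13) also identifies the only other way in which $H^+$ can be the lightest Higgs boson in the class (3). If $m_0<M_{H^+}$, it is necessary that

$$
\omega'\,(\ell^2\sin^2\vartheta+\Delta_2)\ \ge\ M_W^2-\omega\,(M_Z^2+\Delta_1)s^2 .\tag{22}
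$$

At large $\tan\beta$ and $\Delta_2=0$ this reads $\lambda\sin\vartheta\ge g_w/\sqrt2$. A sizeable part of the $F$-term must then belong to singlets that do not couple to $H_1H_2$.

Two singlets suffice. Let $S$ couple to the doublets, and let $S'$ have $f=\kappa S'^3/3$ and $g=\kappa A_\kappa S'^3/3$, so that $\vartheta=\pi/2$. Add the soft mixing $-m^2(S^*S'+{\rm h.c.})$. For $A_\kappa=-3\kappa\langle S'\rangle$ and $\langle S'\rangle\to\infty$ at fixed $m^2\langle S'\rangle$, both components of $S'$ decouple. What remains is the MNSSM with $\tau=m^2\langle S'\rangle$. The term in $\sin^2\vartheta$ therefore cannot be removed from (12).

In summary, singlet–doublet mixing in the NMSSM cancels the term $\lambda^2v^2$ of (1) in a definite weighted mean of the neutral Higgs-boson masses. The sum rule (11) expresses this cancellation exactly and gives the optimal bound (14). It replaces the numerical distinction between the NMSSM and the MNSSM found in [3] by an analytic one, which extends to CP violation, to all monomial singlet self-couplings and to charged Higgs bosons of any mass. For homogeneous singlet sectors it also answers the question raised there: in the ranges given above, $H^+$ can be the lightest Higgs boson only in the presence of a tadpole or of a misaligned singlet $F$-term. Models with triplets, extra gauge interactions or inhomogeneous singlet superpotentials are not covered, and it remains open whether they obey similar sum rules.

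---

¹ Our results concern the mass spectrum. We do not impose direct-search or flavour limits, and the examples are not proposed as benchmarks that satisfy them. All numbers follow from the closed formulae in the text.
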